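\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title[Dimension-free exceptional set estimates]{Dimension-free exceptional set estimates for length under restricted families of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\gamma$ be a nondegenerate curve in $\R^n$, and let $A\subseteq\R^n$ be a Borel set of Hausdorff dimension $t>20$. The parameters $\theta$ for which $A$ projects to a null subset of the line spanned by $\gamma(\theta)$ form a set of dimension $O\bigl((\log\log t)^2/\log t\bigr)$, with a constant independent of $n$ and $\gamma$. In particular, if a Borel set $A\subseteq\R$ has positive dimension, then for all $\theta$ outside a set of dimension zero, one of the sets $A+\theta A+\dots+\theta^nA$ has positive length.
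\end{abstract}
\maketitle

\section{Introduction}

Fix $n\geq2$, a compact interval $I$, and a $C^n$ curve $\gamma:I\to\R^n$ such that $\gamma(\theta),\dots,\gamma^{(n-1)}(\theta)$ are linearly independent for every $\theta$. Write
\[ \rho_\theta(y)=\langle y,\gamma(\theta)\rangle . \]
Up to normalisation, this is the orthogonal projection to the line spanned by $\gamma(\theta)$. For the moment curve $\gamma(\theta)=(1,\theta,\dots,\theta^{n-1})$, it evaluates a polynomial at $\theta$. When $n=3$, Harris \cite{harris} proved that an $\alpha$-dimensional Frostman measure with $\alpha>1$ has absolutely continuous projections outside a set of parameters of dimension $(3-\alpha)/2$. The theorem below gives a bound, valid for all $n$, which tends to zero as $\alpha$ grows and does not involve $n$ at all. Notation is collected in Subsection~\ref{notation}.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, if $\alpha\geq20$ and $\mu$ is a compactly supported Borel measure on $\R^n$ with $c_\alpha(\mu)<\infty$, then
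\[ \dim\left\{\theta\in I:\rho_{\theta\sharp}\mu\not\ll\mathcal H^1\right\}\leq C\,\frac{(\log\log\alpha)^2}{\log\alpha}. \]
\end{theorem}

The proof gives an $L^p$ bound, and it applies equally to projections of higher rank and to nonlinear families. Call a family of functions $f_y\in C^n(I)$, indexed by $y$ in the closed unit ball of $\R^n$, \emph{transversal} if there is a constant $\Lambda$ such that $\|f_y\|_{C^n}\leq\Lambda$ and
\begin{equation}\label{transversal}
\|f_y-f_z\|_{C^n}\leq\Lambda|y-z|\leq\Lambda^2\max_{0\leq j<n}\bigl|f_y^{(j)}(\theta)-f_z^{(j)}(\theta)\bigr|
\end{equation}
for all $y,z,\theta$. This is the tangency condition of \cite{zahl}. Define
\[ \pi^m_\theta(y)=\bigl(f_y(\theta),\dots,f_y^{(m-1)}(\theta)\bigr). \]
The family $f_y(\theta)=\langle y,\gamma(\theta)\rangle$ is transversal. For this family $\pi^1_\theta=\rho_\theta$, and $\pi^m_\theta$ is equivalent to the projection onto the osculating $m$-plane of $\gamma$.

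\begin{theorem}\label{Lp}
There is an absolute constant $C_0$ with the following property. Let $m\geq1$, $0<\beta\leq1$ and
\begin{equation}\label{threshold}
\alpha\geq\exp\left(C_0\beta^{-1}\log^2(2m/\beta)\right).
\end{equation}
For any $n>m$ and any transversal family, there exist $p>1$ and $C<\infty$ such that
\[ \int_I\left\|\pi^m_{\theta\sharp}\mu\right\|_{L^p(\R^m)}^p\,d\lambda(\theta)\leq C \]
for all Borel measures $\mu$ on the unit ball and $\lambda$ on $I$ with $c_\alpha(\mu)\leq1$ and $c_\beta(\lambda)\leq1$.
\end{theorem}

For sets, Theorem~\ref{main} takes the following form.

\begin{corollary}\label{sets}
If $A\subseteq\R^n$ is Borel and $t=\dim A>20$, then
\begin{equation}\label{setbound}
\dim\left\{\theta\in I:\mathcal H^1(\rho_\theta(A))=0\right\}\leq C\,\frac{(\log\log t)^2}{\log t},
\end{equation}
where $C$ is absolute.
\end{corollary}

Because $C$ is independent of $n$, it is possible to let $n\to\infty$. This gives a sum-product theorem in which the multiplier is a single number.

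\begin{corollary}\label{module}
Let $A\subseteq\R$ be Borel with $\dim A>0$. Then
\[ \lim_{n\to\infty}\dim\left\{\theta\in\R:\mathcal H^1\left(A+\theta A+\dots+\theta^{n-1}A\right)=0\right\}=0. \]
Consequently, for all $\theta$ outside a set of Hausdorff dimension zero, the $\Z[\theta]$-module generated by $A$ is $\R$.
\end{corollary}

If $A$ is a ring, then $\theta$ may be chosen in $A$. Corollary~\ref{module} therefore contains the theorem of Edgar and Miller \cite{edgarmiller} that a proper Borel subring of $\R$ has dimension zero. It does not give an independent proof, since it rests ultimately on Bourgain's discretised sum-product theorem \cite{bourgain}. Some input of this kind is unavoidable, because the complex analogue of Corollary~\ref{sets} is false: real polynomials take real values at real points.

In $\R^3$, the almost everywhere dimension theorem for $\rho_\theta$ is due to K\"aenm\"aki, Orponen and Venieri \cite{KOV} for the model curve, and to Pramanik, Yang and Zahl \cite{PYZ} and Gan, Guth and Maldague \cite{GGM} in general. The exponent $(3-t)/2$ was obtained in \cite{GGM} for the loss of full dimension and in \cite{harris} for the loss of length. Xie \cite{xie} proved its counterpart for Furstenberg sets. In $\R^n$, the almost everywhere theorem was proved by Gan, Guo and Wang \cite{GGW} for dimension, and by Jeon and Oh \cite{JO} for positive measure.

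The analogue of $(3-t)/2$ in $\R^n$ is $(n-t)/(n-1)$, which is small only if $t/n$ is close to $1$. The Kaufman-type bound that follows from \cite{zahl} is uniform in $n$, but it is trivial for projections of full dimension. He's theorem \cite{he} gives a zero-dimensional exceptional set, but only for the conclusion $\dim\rho_\theta(A)\geq t/n$. Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} obtain Marstrand theorems for fractal measures on Grassmannians, under a non-concentration hypothesis at most scales that general Frostman measures do not satisfy. No earlier bound for the set in \eqref{setbound} seems to tend to zero as $t\to\infty$ uniformly in $n$.

A variant of the example of Kaufman and Mattila \cite{KM} limits the possible rate of decay.

\begin{proposition}\label{example}
Let $0<\beta<1$ and $n\geq1/\beta$, and let $\gamma$ be the moment curve on $[0,1]$. There is a compact set $A\subseteq\R^n$ with $\dim A\geq1/(2\beta)$ such that $\mathcal H^1(\rho_\theta(A))=0$ for a set of $\theta$ of dimension at least $\beta$.
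\end{proposition}

The sharp exceptional set estimate in $\R^n$ is not determined here. The right-hand side of \eqref{setbound} cannot be replaced by anything smaller than $1/(2t)$, and the gap between these two rates is left open. Also, owing to the size of $C$, Theorem~\ref{main} says nothing new for small $n$.

\subsection{Notes on the method}

For $a\in\R^n$, consider the points $z$ for which $f_z^{(j)}(\theta)$ agrees with $f_y^{(j)}(\theta)$ to accuracy $\delta^{a_j}$ for each $j$. After pigeonholing and passing to a limit, they have $\mu$-measure $\delta^{H(a)}$, where $H$ is Lipschitz and submodular. Branching functions of several variables with these properties were used by Cohen, Pohoata and Zakharov \cite{CPZ}.

On the plane $a_j=s-jx$, submodularity becomes a kinetic equation, like the formulation of Burgers' equation by Lions, Perthame and Tadmor \cite{LPT}. The variable $s$ is position and $x$ is time. Mass moves at the speeds $0,\dots,n-1$, and it can slow down but never speed up. At the times when $\lambda$ branches, the planar Furstenberg estimate of Ren and Wang \cite{RW}, which builds on \cite{OS}, forces the mass at each position to occupy the lowest speeds. This resembles the collapse step in Brenier's scheme \cite{brenier}.

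The Frostman condition on $\lambda$ gives these times positive Schnirelmann density. They may be separated by long intervals in which the mass can regroup, and this is the main difficulty. Section~\ref{incrementsection} shows that a version of Schnirelmann's sumset inequality \cite{schnirelmann} survives the regrouping, provided that the range of speeds is reduced at each step. After iteration, the low speeds are almost completely filled.

The last step is a good-bad decomposition, as in \cite{harris}, where the idea was adapted from \cite{GIOW}. Here the good part has almost bounded density on planks, so Plancherel's theorem takes the place of refined decoupling. The Ren--Wang estimate is the only deep result used.

\subsection{Notation}\label{notation}

\begin{enumerate}[(i)]
\item Hausdorff dimension and measure are written $\dim$ and $\mathcal H^s$. The Lebesgue measure of $U\subseteq\R$ is $|U|$.
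\item For a measure $\mu$, let $c_\alpha(\mu)=\sup_{y,r}r^{-\alpha}\mu(B(y,r))$. Its pushforward under $g$ is $g_\sharp\mu$. The $L^p$ norm of a measure is that of its density, and is $\infty$ if there is no density.
\item Coordinates in $\R^n$ are indexed from $0$ to $n-1$, with standard basis $e_j$, and $\one=(1,\dots,1)$. The operations $a\vee a'$, $a\wedge a'$, $a_+=a\vee0$ and the order $a\leq a'$ are coordinatewise.
\item Implicit constants may depend on $n$, the family and the exponents, but not on $\delta$, $\mu$ or $\lambda$. They do not affect the threshold \eqref{threshold}.
\end{enumerate}

\section{Consequences of Theorem~\ref{Lp}, and the example}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{sets}]
Rescale $\mu$ so that it is supported in the unit ball and $c_\alpha(\mu)\leq1$. Put $\beta=C(\log\log\alpha)^2/\log\alpha$ with $C=\max\{2,C_0\}$, and assume that $\beta<1$. Then $2/\beta\leq\log\alpha$, so \eqref{threshold} holds with $m=1$. Let $p$ be given by Theorem~\ref{Lp}. The function $\theta\mapsto\|\rho_{\theta\sharp}\mu\|_p$ is lower semicontinuous, so the set where it is infinite is Borel. If this set had dimension greater than $\beta$, it would carry a nonzero measure $\lambda$ with $c_\beta(\lambda)\leq1$, contrary to Theorem~\ref{Lp}. This proves the theorem. For the corollary, apply it to Frostman measures on $A$ and let $\alpha\uparrow t$.
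\end{proof}

\begin{proof}[Proof of Corollary~\ref{module}]
Choose a compactly supported probability measure $\nu$ on $A$ with $c_\alpha(\nu)<\infty$ for some $\alpha>0$. Its $n$-fold product satisfies $c_{n\alpha}(\nu^n)<\infty$. Theorem~\ref{main}, applied to the moment curve on each interval $[-k,k]$, gives the first assertion. The intersection over $n$ of the exceptional sets therefore has dimension zero. For $\theta$ outside it, the module is an additive group containing a set of positive length, so it equals $\R$ by Steinhaus' theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{example}]
Let $N_k$, $k\geq3$, be a sufficiently rapidly increasing sequence of integers, and put $\delta_k=N_k^{-1/\beta}$. Define
\begin{align*}
\Theta&=\{\theta\in[0,1]:\dist(\theta,N_k^{-1}\Z)\leq\delta_k\text{ for all }k\},\\
A_j&=\{y\in[0,1]:\dist(y,k\delta_kN_k^j\Z)\leq\delta_k\text{ for all }k\}\qquad(j\beta<1),
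\end{align*}
and let $A_j=\{0\}$ if $j\beta\geq1$. By \cite[Example~4.6]{falconer}, $\dim\Theta\geq\beta$ and $\dim A_j\geq1-j\beta$. Hence $A=A_0\times\dots\times A_{n-1}$ has dimension at least $\sum_j(1-j\beta)_+\geq1/(2\beta)$. For $\theta\in\Theta$, the bounded set $\rho_\theta(A)$ lies within $O(\delta_k)$ of $k\delta_k\Z$. Its length is thus $O(1/k)$ for every $k$.
\end{proof}

\section{The branching function of the jets}\label{branchingsection}

Fix a transversal family, $\alpha>0$ and $0<\beta\leq1$. For $0<\delta<1$ and $a\in\R^n$, let
\[ Q(y,\theta,a)=\left\{z:\bigl|f_z^{(j)}(\theta)-f_y^{(j)}(\theta)\bigr|\leq\delta^{a_j}\text{ for }0\leq j<n\right\}. \]
The differences $a_i-a_{i+1}$ are called the \emph{gaps} of $a$.

\begin{lemma}\label{taylor}
Suppose that all gaps of $a$ lie in $[0,x]$ and that $|\theta-\theta_0|\leq\delta^x$. Let $g=f_z-f_y$, and assume that $|g^{(i)}(\theta_0)|\lesssim\delta^{a_i}$ for all $i<n$. Then $|g^{(i)}(\theta)|\lesssim\delta^{a_i}$ for all $i<n$. If also $0<\epsilon\leq x$ and $a_i-a_{i+1}\leq x-\epsilon$ for all $i\neq j$, then
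\begin{align*}
g^{(i)}(\theta)&=g^{(i)}(\theta_0)+O(\delta^{a_i+\epsilon})\qquad(i\neq j),\\
g^{(j)}(\theta)&=g^{(j)}(\theta_0)+(\theta-\theta_0)g^{(j+1)}(\theta_0)+O(\delta^{a_j+\epsilon}).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{transversal}, $\|g\|_{C^n}\lesssim\delta^{a_{n-1}}$. Expand $g^{(i)}$ about $\theta_0$ to degree $n-1-i$. The remainder is $O(\delta^{a_i+x})$. The term of degree $l$ is $O(\delta^{a_i+d})$, where $d=\sum_{r=i}^{i+l-1}\bigl(x-(a_r-a_{r+1})\bigr)\geq0$. Under the additional hypothesis, $d\geq\epsilon$ unless $l=0$ or $(i,l)=(j,1)$.
\end{proof}

Given $a$ and $x$ as in the lemma, partition $\R$ into intervals $J$ of length $\delta^x$, and choose $\theta_J\in J\cap I$ whenever this set is nonempty. A \emph{tile} of type $(J,a)$ is the preimage $E$ under $\pi^n_{\theta_J}$ of a box $\prod_i[c_i,c_i+\delta^{a_i})$ with $c_i\in\delta^{a_i}\Z$. Write $CE$ for the preimage of the concentric dilate of this box. By Lemma~\ref{taylor}, there is a constant $C$ such that, for each fixed $\sigma>0$ and all small $\delta$,
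\begin{equation}\label{sandwich}
Q(y,\theta,a)\subseteq CE\subseteq Q(y,\theta,a-\sigma\one)\qquad(y\in E,\ \theta\in J\cap I).
\end{equation}

Now let $\delta_k\to0$. Let $\mu_k$ and $\lambda_k$ be measures on the unit ball and on $I$, with $c_\alpha(\mu_k)\leq1$ and $c_\beta(\lambda_k)\leq1$. Let $B_k$ be Borel sets such that
\begin{equation}\label{large}
(\mu_k\times\lambda_k)(B_k)=\delta_k^{o(1)}.
\end{equation}
The index $k$ will usually be suppressed.

\begin{lemma}\label{branching}
After passing to a subsequence, and to subsets of the $B_k$ which still satisfy \eqref{large}, there are functions $H:\R^n\to[0,\infty)$ and $\varphi:[0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{limit}
\mu(Q(y,\theta,a))=\delta^{H(a)+o(1)},\qquad\lambda(B(\theta,\delta^x))=\delta^{\varphi(x)+o(1)},
\end{equation}
uniformly for $(y,\theta)\in B_k$ and locally uniformly in $a$ and $x$. Moreover:
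\begin{enumerate}[(i)]
\item $H(0)=0$, and $0\leq H(a')-H(a)\leq\sum_j\bigl((a_j')_+-(a_j)_+\bigr)$ if $a\leq a'$;
\item $H(a\vee a')+H(a\wedge a')\leq H(a)+H(a')$;
\item $H(s\one)\geq\alpha s$ for $s\geq0$, and in particular $\alpha\leq n$;
\item $\varphi$ is nondecreasing and $1$-Lipschitz, $\varphi(0)=0$, and $\varphi(x)\geq\beta x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\theta$. Partition the unit ball according to the dyadic intervals, of length in $(\delta^{a_j}/2,\delta^{a_j}]$, that contain the numbers $f_z^{(j)}(\theta)$. Let $D(a)\subseteq Q(y,\theta,a)$ be the cell containing $y$. For fixed $a,a'$ and $\sigma>0$, the following hold for all $y$ outside a set of $\mu$-measure $O(\delta^\sigma)$:
\begin{gather*}
\mu(D(a))\geq\delta^\sigma\mu(Q(y,\theta,a)),\qquad\mu(D(0))\geq\delta^\sigma,\\
\mu(D(a'))\geq\delta^{\sigma+\sum_j((a_j')_+-(a_j)_+)}\mu(D(a))\qquad\text{if }a\leq a',\\
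\mu(D(a\vee a'))\,\mu(D(a\wedge a'))\geq\delta^\sigma\mu(D(a))\,\mu(D(a')).
\end{gather*}
In each case, sum the measures of the cells on which the inequality fails. The first inequality uses the bounded overlap of dilated cells, and the next two use the number of nonempty cells and subcells. For the last, note that inside a cell $D''$ of type $a\wedge a'$, each cell of type $a\vee a'$ has the form $D\cap D'$ with $D,D'$ of types $a,a'$, and $\sum_{D,D'}\mu(D)\mu(D')/\mu(D'')=\mu(D'')$. The analogues of the first three inequalities hold for $\lambda$.

Take a finite set of rational exponents. For large $k$, \eqref{large} allows all the exceptional pairs $(y,\theta)$ to be removed from $B_k$. The logarithms to base $\delta$ of the measures in \eqref{limit} are then bounded. On a subset of comparable measure, they are constant up to an error $\sigma$. Let the finite set exhaust the rationals and let $\sigma\to0$, both slowly as $k\to\infty$, and pass to a diagonal subsequence. This gives \eqref{limit}, (i) and (ii) for rational exponents. They extend to all exponents by monotonicity and continuity. The lower bounds in (iii) and (iv) follow from \eqref{transversal} and the Frostman conditions.
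\end{proof}

The functions $H$ and $\varphi$ are fixed from here until the end of Section~\ref{incrementsection}. When one gap of $a$ is larger than the others, the geometry near $a$ is planar.

\begin{lemma}\label{planar}
Suppose that the gaps of $a$ are positive, and that $x=a_j-a_{j+1}$ is strictly larger than every other gap. Assume that $H$ is differentiable at $a$ with $\partial_{j+1}H(a)>0$, and that $\varphi$ is differentiable at $x$ with $\varphi'(x)>0$. Then
\[ \partial_jH(a)\geq\min\{1,\ \partial_{j+1}H(a)+\varphi'(x)\}. \]
\end{lemma}

\begin{proof}
Write $p=\partial_jH(a)$, $q=\partial_{j+1}H(a)$ and $\sigma=\varphi'(x)$. Let $\zeta>0$. Choose $\tau\in(0,\zeta)$ so that Theorem~\ref{renwang}, with $t=p+q$, applies to sets with constant $\Delta^{-4\tau}$. Choose $\epsilon>0$ so that the second part of Lemma~\ref{taylor} applies, and so that $H$ and $\varphi$ differ from their linearisations by at most $\tau\epsilon$ on $a+[0,\epsilon]^n$ and $[x,x+\epsilon]$. Let $\Delta\sim\delta^\epsilon$ be dyadic.

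The sum of $\mu(CE)\lambda(3J)$ over all intervals $J$ and all tiles $E$ of type $(J,a)$ is $O(1)$. Hence some pair satisfies
\[ (\mu\times\lambda)(B_k\cap(E\times J))\geq\delta^{o(1)}\mu(CE)\lambda(3J)>0 . \]
By \eqref{sandwich} and \eqref{limit}, $\mu(CE)=\delta^{H(a)+o(1)}$ and $\lambda(3J)=\delta^{\varphi(x)+o(1)}$. Put $J_y=\{\theta\in J:(y,\theta)\in B_k\}$. By Fubini's theorem, there is a set $E'\subseteq E$ with $\mu(E')\geq\delta^{o(1)}\mu(CE)$ such that $\lambda(J_y)\geq\delta^{o(1)}\lambda(3J)$ for every $y\in E'$. Define
\[ \Phi(z)=\left(\frac{f_z^{(j+1)}(\theta_J)-c_{j+1}}{\delta^{a_{j+1}}},\ \frac{f_z^{(j)}(\theta_J)-c_j}{\delta^{a_j}}\right),\qquad u(\theta)=\frac{\theta-\theta_J}{\delta^x}, \]
where the $c_i$ are those defining $E$. Thus $\Phi(E)\subseteq[0,1)^2$.

Let $y\in E'$, $\theta\in J_y$ and $h\in[0,\epsilon]$. By Lemma~\ref{taylor}, the points $z\in E$ with $|\Phi(z)-\Phi(y)|\lesssim\delta^h$ lie in $Q(y,\theta,a+he_j+he_{j+1}-o(1)\one)$. So, for large $k$, the normalised image of $\mu|_{E'}$ under $\Phi$ gives each disc of radius $r\in[\Delta,1]$ a mass at most $\Delta^{-2\tau}r^{p+q}$. Likewise, the normalised image of $\lambda|_{J_y}$ under $-u$ gives each interval of radius $r\in[\Delta,1]$ a mass at most $\Delta^{-2\tau}r^\sigma$.

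Dyadic pigeonholing of masses now produces a $(\Delta,p+q,\Delta^{-3\tau})$-set of squares meeting $\Phi(E')$. Choose a point $\Phi(y)$, $y\in E'$, in each square. For each such $y$, there is in the same way a $(\Delta,\sigma,\Delta^{-3\tau})$-set of intervals, each containing $-u(\theta)$ for some $\theta\in J_y$. To each interval attach the dyadic tube that contains the line through $\Phi(y)$ with slope $-u(\theta)$. After one more pigeonholing, the number of tubes per square is $\sim M\gtrsim\Delta^{3\tau-\sigma}$. By Theorem~\ref{renwang}, the family $\mathcal T$ of all these tubes satisfies
\begin{equation}\label{manytubes}
\#\mathcal T\gtrsim\Delta^{\zeta+3\tau-\sigma-\min\{p+q,\,(p+q+\sigma)/2,\,1\}}.
\end{equation}

Each slope interval that occurs comes from some $\theta$ with $\lambda(B(\theta,\delta^{x+\epsilon}))\geq\Delta^{\sigma+\tau+o(1)}\lambda(3J)$. These balls lie in $3J$ and have bounded overlap, so at most $\Delta^{-\sigma-2\tau}$ slope intervals occur. Fix one of them. A tube with this slope interval comes from a pair $(y,\theta)$, and the set $Q(y,\theta,a+\epsilon e_j)\subseteq CE$ has measure at least $\Delta^{p+\tau+o(1)}\mu(CE)$. By Lemma~\ref{taylor}, $\Phi$ maps this set into the $O(\Delta)$-neighbourhood of the tube. These sets therefore have bounded overlap, and there are at most $\Delta^{-p-2\tau}$ such tubes. Hence $\#\mathcal T\leq\Delta^{-\sigma-p-4\tau}$.

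Comparing with \eqref{manytubes} and letting $\zeta\to0$ gives $p\geq\min\{p+q,(p+q+\sigma)/2,1\}$. Since $q>0$, either $p\geq1$ or $p\geq q+\sigma$.
\end{proof}

For $(s,x)\in\R^2$, define
\[ a(s,x)=(s,s-x,\dots,s-(n-1)x),\qquad G(s,x)=H(a(s,x)). \]
Put
\[ b=\beta/2,\qquad L=\lceil1/b\rceil,\qquad R=\{x>0:\varphi'(x)\geq b\}. \]
Lemma~\ref{branching}(iv) gives $\beta x\leq|R\cap[0,x]|+bx$. Therefore
\begin{equation}\label{density}
|R\cap[0,x]|\geq bx\qquad(x\geq0).
\end{equation}
All gaps of $a(s,x)$ are equal, so Lemma~\ref{planar} does not apply there directly. However, submodularity prevents $\nabla H$ from jumping across this plane.

\begin{lemma}\label{kinetic}
There are measurable functions $p_0,\dots,p_{n-1}:\R^2\to[0,1]$ such that:
\begin{enumerate}[(a)]
\item $\partial_sG=\sum_jp_j$, and $p_j(s,x)=0$ if $s<jx$;
\item $(\partial_x+j\partial_s)p_j=w_{j+1}-w_j$, where the $w_j$ are nonnegative distributions and $w_0=w_n=0$;
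\item for a.e.\ $(s,x)\in\R\times R$, if $p_j(s,x)>0$ then $p_i(s,x)=1$ for all $i\leq j-L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_\epsilon$ be a mollification of $H$. Then $0\leq\partial_jH_\epsilon\leq1$, and $m_{ij}:=-\partial_i\partial_jH_\epsilon\geq0$ for $i\neq j$, by Lemma~\ref{branching}. For $h\in\R^n$, put $p_j^{\epsilon,h}(s,x)=\partial_jH_\epsilon(a(s,x)+h)$. The chain rule gives $(\partial_x+j\partial_s)p_j^{\epsilon,h}=\sum_i(i-j)m_{ij}$. Since $m_{ij}=m_{ji}$, summing over $j<l$ yields
\begin{equation}\label{dissipation}
\sum_{j<l}(\partial_x+j\partial_s)p_j^{\epsilon,h}=\sum_{j<l\leq i}(i-j)\,m_{ij}(a(s,x)+h)\geq0,
\end{equation}
with equality when $l=n$.

Test \eqref{dissipation} against a bump function and integrate by parts. This shows that, for $i\neq j$ and compact $K\subseteq\R^2$, the function $m_{ij}(a(\cdot)+h)$ is bounded in $L^1(K)$ uniformly in $\epsilon$ and $h$. Integrating along the segment from $h$ to $h'$ gives
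\begin{equation}\label{trace}
\bigl\|p_j^{\epsilon,h}-p_j^{\epsilon,h'}\bigr\|_{L^1(K)}\lesssim_K|h-h'|\qquad\text{if }h_j=h_j'.
\end{equation}

By the theorems of Rademacher and Fubini, there are a sequence $\epsilon\to0$ and a set $\mathcal V\subseteq\R^n$ of full measure such that, for $h\in\mathcal V$, the function $H$ is differentiable at $a(s,x)+h$ for a.e.\ $(s,x)$, and $p_j^{\epsilon,h}\to p_j^h:=\partial_jH(a(\cdot)+h)$ in $L^1_{\mathrm{loc}}$. Replacing $h$ by $h-h_j\one$ only translates the variable $s$. Hence \eqref{trace} shows that the functions $p_j^h(s-h_j,x)$ converge in $L^1_{\mathrm{loc}}$ as $h\to0$ in $\mathcal V$. Call the limit $p_j$. Translations are continuous in $L^1_{\mathrm{loc}}$, so also $p_j^h\to p_j$. Parts (a) and (b) follow by taking limits, using Lemma~\ref{branching}(i) and \eqref{dissipation}.

For (c), fix $j\leq n-2$, and let $h\to0$ in $\mathcal V$ through vectors whose $j$th gap is strictly the largest. Along a subsequence, $p_j^h$, $p_{j+1}^h$ and $\varphi'(x+h_j-h_{j+1})$ all converge almost everywhere. Lemma~\ref{planar} then shows that, for a.e.\ $(s,x)\in\R\times R$,
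\[ p_{j+1}>0\quad\Longrightarrow\quad p_j\geq\min\{1,p_{j+1}+b\}. \]
Iterating this implication proves (c).
\end{proof}

The equation in (b) can be represented by trajectories, as is familiar for conservation laws (compare \cite{BBM}). A \emph{path} is a concave or convex function $\omega:[0,\infty)\to\R$ whose right derivative $\omega'$ takes values in $\{0,\dots,n-1\}$.

\begin{lemma}\label{paths}
There are locally finite measures $\mathbb P$ on concave paths and $\mathbb Q$ on convex paths such that, for a.e.\ $x>0$ and every $j$,
\begin{align*}
\mathbb P\{\omega(x)\in ds,\ \omega'(x)=j\}&=p_j(s,x)\,ds,\\
\mathbb Q\{\omega(x)\in ds,\ \omega'(x)=j\}&=(1-p_j(s,x))\,ds.
\end{align*}
Moreover, $\mathbb P\{\omega(x)\leq s\}=G(s,x)$ for all $s$ and all $x\geq0$.
\end{lemma}

\begin{proof}
Mollify $p_j$ and $w_j$ at scale $\epsilon$, and add the constant $\epsilon$ to $p_j$. The resulting smooth functions $p_j^\epsilon\geq\epsilon$ and $w_j^\epsilon\geq0$ are bounded and still satisfy (b). Start particles of speed $j$ with density $p_j^\epsilon(s,0)$, and let the speed drop from $j$ to $j-1$ at the rate $w_j^\epsilon/p_j^\epsilon$. The forward equation of this process is a triangular linear transport system with smooth bounded coefficients. Its unique solution is $(p_j^\epsilon)_j$.

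The concave paths with $|\omega(0)|\leq r$ form a compact set in the topology of locally uniform convergence, and their mass is bounded uniformly in $\epsilon$. Let $\mathbb P$ be a vague limit of the laws as $\epsilon\to0$. Derivatives of convergent concave functions converge almost everywhere. So, for $\Psi\in C_c(\R^2)$, the functional
\[ \omega\mapsto\int_0^\infty\Psi(\omega(x),x)\,\chi_{\{\omega'(x)=j\}}\,dx \]
is continuous and compactly supported. The formula for $\mathbb P$ therefore holds after integration against $\Psi$, and hence for a.e.\ $x$. The last assertion follows from (a) for a.e.\ $x$, and for all $x$ because $G$ and the paths are Lipschitz. The measure $\mathbb Q$ is constructed in the same way from $1-p_j$, with the speed rising from $j$ to $j+1$.
\end{proof}

\section{A density increment}\label{incrementsection}

For $s,x>0$, put $\kappa(s,x)=\sum_{j\geq0}(s-jx)_+$. Then
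\[ G(s,x)\leq\kappa(s,x),\qquad\kappa(s,x)\geq\frac{s^2}{2x}. \]
The aim of this section is to show that $G$ is close to $\kappa$ whenever $s/x$ is much smaller than $\alpha$. Define
\[ e(W)=\sup\left\{1-\frac{G(s,x)}{\kappa(s,x)}:s>0,\ x\geq s/W\right\}. \]

\begin{proposition}\label{filling}
Let $0<\epsilon<1$ and let $W$ be a positive integer. Put $M=\lceil100/(b\epsilon)\rceil$ and $N=\lceil4b^{-1}\log(2/\epsilon)\rceil$. If $\alpha\geq WM^{11N}$, then $e(W)\leq\epsilon$.
\end{proposition}

This follows by iterating the next lemma.

\begin{lemma}\label{step}
Let $W$ and $M\geq100/b$ be positive integers, with $\alpha\geq WM^{11}$. Then
\begin{equation}\label{firststep}
e(W)\leq1-\frac b4+\frac{10}M.
\end{equation}
If in addition $e(WM^{11})\leq1-1/M$, then
\begin{equation}\label{laterstep}
e(W)\leq\left(1-\frac b4\right)e(WM^{11})+\frac{10}M.
\end{equation}
\end{lemma}

\begin{proof}
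The properties of $G$, $p_j$ and $R$ found in Section~\ref{branchingsection} are preserved when $s$, $x$ and $G$ are dilated by a common factor. It therefore suffices to estimate $G(1,X)$ for $X\geq1/W$. Paths under $\mathbb P$ are called \emph{particles}, and paths under $\mathbb Q$ are called \emph{holes}. A time $x>0$ is \emph{regular} if the formulas of Lemma~\ref{paths} hold at $x$ and, in case $x\in R$, Lemma~\ref{kinetic}(c) holds for a.e.\ $s$. Almost every time is regular. Put
\[ u=WM^2,\qquad v=WM^5,\qquad z(s,x)=\sum_{j<u}(1-p_j(s,x)). \]
Note that $u+L\leq v\leq\alpha\leq n$.

\smallskip
\emph{Step 1: two times.} By \eqref{density}, there is a regular time
\[ x_1\in R\cap\left[W^{-1}M^{-4},\,W^{-1}M^{-3}\right]. \]
The starting time $x_0$ will satisfy
\begin{equation}\label{goodtime}
|R\cap[x_0,x_0+h]|\geq bh/2\qquad\text{for all }h>0.
\end{equation}
For the proof of \eqref{firststep}, take $x_0=0$ and $w=0$.

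For the proof of \eqref{laterstep}, put $w=1-e(WM^{11})\geq1/M$ and $T=W^{-1}M^{-10}$. The Lipschitz function $\psi(x)=|R\cap[0,x]|-bx/2$ satisfies $bx/2\leq\psi(x)\leq x$. For each $c\in[bT/4,bT/2]$, the last time at which $\psi=c$ lies in $[T/M,T]$ and satisfies \eqref{goodtime}. So the times in $[T/M,T]$ satisfying \eqref{goodtime} have positive measure. Almost all of them belong to $R$, by the Lebesgue density theorem. Choose $x_0\in R$ to be a regular one.

In both cases $x_0+2/v\leq x_1\leq X$.

\smallskip
\emph{Step 2: fast particles.} Call a particle with $\omega(x_0)\in[0,1]$ \emph{fast} if $\omega'(x)\geq v$ for all $x\geq x_0$ with $\omega(x)\leq2$. A particle with $\omega(x_0)\in[0,1]$ which is not fast has dropped below speed $v$ by the time $x_0+2/v$, at a position at most $2$. At a regular time in $(x_0+2/v,x_0+3/v)$, it has speed less than $v$ and position in $[0,5]$. The total mass of such particles is therefore at most $5v$.

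Let $P\subseteq[0,1]$ be the closed support of the distribution of $\omega(x_0)$ over the fast particles. It will be shown that $P$ is nonempty, that
\begin{equation}\label{leftmost}
\min P\leq1/M,
\end{equation}
and that there is a measurable set $P_0\subseteq P$ with
\begin{equation}\label{columns}
z(\cdot,x_0)=0\text{ a.e.\ on }P_0,\qquad|P_0\cap[0,s]|\geq ws-M^{-2}\quad(0\leq s\leq1).
\end{equation}

If $x_0=0$, take $P_0=\emptyset$. The particles starting in $[0,1/M]$ have mass $G(1/M,0)\geq\alpha/M>5v$, and \eqref{leftmost} follows.

Otherwise, let $P_0$ be the set of points of $P$ at which this distribution has positive density. At a.e.\ point of $P_0$, some $p_j(\cdot,x_0)$ with $j\geq v$ is positive. Lemma~\ref{kinetic}(c) then gives the first part of \eqref{columns}. For $0<s\leq1$, the definition of $w$ gives $G(s,x_0)\geq ws^2/(2x_0)$. On the other hand, Lemma~\ref{kinetic}(a) gives $\sum_jp_j(s,x_0)\leq s/x_0+1$. Counting the fast particles in $[0,s]$ shows that
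\[ F(s):=\int_{P_0\cap[0,s]}s'\,ds'\geq\frac{ws^2}2-r^2,\qquad r^2:=6vx_0\leq6M^{-5}. \]
For $r\leq s\leq1$, integration by parts and the bound $F(r)\leq r^2/2$ give
\[ |P_0\cap[r,s]|=\frac{F(s)}s-\frac{F(r)}r+\int_r^s\frac{F(s')}{s'^2}\,ds'\geq ws-3r. \]
Since $3r\leq M^{-2}$, this proves \eqref{columns}, the case $s<r$ being trivial. Then \eqref{leftmost} follows from $w\geq1/M$.

\smallskip
\emph{Step 3: counting slow holes.} For $x_0\leq x\leq x_1$, define
\[ Z(s,x)=\mathbb Q\{\omega:\omega'(x_1)<u,\ \omega(x_0)\geq0,\ \omega(x)\leq s\}. \]
By convexity, these holes have speed less than $u$ throughout $[x_0,x_1]$. Hence
\begin{equation}\label{Zmonotone}
Z(s,x+h)\leq Z(s,x)\leq Z(s+uh,x+h)\qquad(h\geq0),
\end{equation}
and $0\leq\partial_sZ\leq z\leq u$ at regular times. In particular $Z$ is Lipschitz and $\partial_xZ\leq0$. The key inequality is
\begin{equation}\label{sweep}
Z(g+\ell,x_0)-Z(g,x_0)\leq(1-b/4)\,u\ell\qquad(g\in P,\ 0<\ell\leq1-g).
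\end{equation}

By continuity, it is enough to prove this for $g=\omega(x_0)$, where $\omega$ is a $\mathbb P$-typical fast particle. Let $x_*$ be the first time at which
\[ \omega(x_*)=g+\ell+u(x_*-x_0). \]
This occurs before the particle reaches position $2$, so $x_*\leq x_0+2/v\leq x_1$. The distance $D=\omega(x_*)-g$ satisfies $D\leq\ell/(1-u/v)$.

The law of $\omega(x)$ is absolutely continuous. So, for typical $\omega$ and a.e.\ $x$, the function $Z$ is differentiable at $(\omega(x),x)$, and
\[ \frac d{dx}Z(\omega(x),x)\leq\omega'(x)\,z(\omega(x),x). \]
Also $p_{\omega'(x)}(\omega(x),x)>0$ for a.e.\ $x$. Since $\omega'\geq u+L$ on $[x_0,x_*]$, Lemma~\ref{kinetic}(c) gives $z(\omega(x),x)=0$ for a.e.\ $x\in R\cap[x_0,x_*]$.

The function $\omega'$ is nonnegative and nonincreasing. Applying \eqref{goodtime} to its superlevel sets shows that $\int_{R\cap[x_0,x_*]}\omega'\geq bD/2$. Together with \eqref{Zmonotone}, this yields
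\begin{align*}
Z(g+\ell,x_0)-Z(g,x_0)&\leq Z(\omega(x_*),x_*)-Z(g,x_0)\\
&\leq u\int_{[x_0,x_*]\setminus R}\omega'\leq u\ell\,\frac{1-b/2}{1-u/v}.
\end{align*}
This proves \eqref{sweep}, because $u/v\leq b/4$.

Now fix $0\leq s\leq1$. Apply \eqref{sweep} to each component of $[\min P,s]\setminus P$. On $P$ itself, differentiating \eqref{sweep} gives $\partial_sZ(\cdot,x_0)\leq(1-b/4)u$ almost everywhere, and this derivative vanishes a.e.\ on $P_0$. By \eqref{leftmost} and \eqref{columns},
\begin{align*}
Z(s,x_0)&\leq u\min P+(1-b/4)\,u\,\bigl|[0,s]\setminus P_0\bigr|\\
&\leq u\bigl((1-b/4)(1-w)s+2/M\bigr).
\end{align*}
The holes of speed less than $u$ which lie in $[0,s]$ at time $x_1$, but are not counted by $Z(s,x_1)$, have $\omega(x_0)<0$. They therefore lie in $[0,ux_1]$, and their mass is at most $u^2x_1\leq u/M$. Since $Z(s,x_1)\leq Z(s,x_0)$, it follows that
\begin{equation}\label{fewholes}
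\int_0^sz(s',x_1)\,ds'\leq u\bigl((1-b/4)(1-w)s+3/M\bigr).
\end{equation}

\smallskip
\emph{Step 4: the final time.} Let $k=\lceil1/X\rceil\leq W$, and let
\[ U=\{s:p_j(s,x_1)=1\text{ for all }j<k\}. \]
For a.e.\ $s\notin U$, Lemma~\ref{kinetic}(c) gives $p_j(s,x_1)=0$ for all $j\geq k+L$. Hence $z(s,x_1)\geq u-k-L\geq u(1-1/M)$ for such $s$. By \eqref{fewholes},
\[ \bigl|[0,s]\setminus U\bigr|\leq(1-b/4)(1-w)s+5/M\qquad(0\leq s\leq1). \]
A particle with speed $j$ and position at most $1-jX$ at time $x_1$ has position at most $1$ at time $X$. Therefore
\[ G(1,X)\geq\sum_{j<k}\bigl|U\cap[0,1-jX]\bigr|\geq\bigl(1-(1-b/4)(1-w)\bigr)\kappa(1,X)-\frac{5k}M. \]
Since $\kappa(1,X)\geq k/2$, this proves both \eqref{firststep} and \eqref{laterstep}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{filling}]
Apply \eqref{firststep} with $WM^{11(N-1)}$ in place of $W$, and then apply \eqref{laterstep} $N-1$ times. This is permitted because each bound obtained is at most $1-b/4+10/M\leq1-1/M$. The result is
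\[ e(W)\leq(1-b/4)^N+\frac{40}{bM}\leq\epsilon. \qedhere \]
\end{proof}

\section{Proof of the main estimate}

Fix $m$, $\beta$ and $\alpha$ as in Theorem~\ref{Lp}. It may be assumed that $n\geq\alpha$, since otherwise $\mu=0$. Put
\[ x=\frac\beta{4m},\qquad s=1+(m-1)x,\qquad a=a(s,x)_+,\qquad\kappa=\kappa(s,x), \]
and
\[ W=\lceil5m/\beta\rceil,\qquad\epsilon=\frac{\beta^2}{50m^2}. \]
Then $s/x\leq W$ and $\kappa\leq2W\leq12m/\beta$, so $\epsilon\kappa<x$. With $M$ and $N$ as in Proposition~\ref{filling}, the quantity $\log(WM^{11N})$ is at most an absolute constant times $\beta^{-1}\log^2(2m/\beta)$. Choose $C_0$ so that \eqref{threshold} implies $\alpha\geq WM^{11N}$. In particular $\sum_ja_j=\kappa$ and $(n-m+1)x\geq2$.

Call a tile $E$ of type $(J,a)$ \emph{bad} if $\mu(E)>\delta^{\kappa-x}$, and let $\mathcal B_J$ be the union of the bad tiles of that type.

\begin{lemma}\label{bad}
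There exists $\eta>0$ such that, for all sufficiently small $\delta$ and all $\mu,\lambda$ as in Theorem~\ref{Lp},
\[ \sum_J\lambda(J)\,\mu(\mathcal B_J)\leq\delta^\eta. \]
\end{lemma}

\begin{proof}
Otherwise there are $\delta_k\to0$ and measures $\mu_k,\lambda_k$ for which the sets $B_k=\bigcup_J\mathcal B_J\times(J\cap I)$ satisfy \eqref{large}. Let $H$ be given by Lemma~\ref{branching}. By \eqref{sandwich}, \eqref{limit} and the definition of a bad tile, $H(a)\leq\kappa-x$. But Proposition~\ref{filling} gives $H(a)=G(s,x)\geq(1-\epsilon)\kappa>\kappa-x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lp}]
Let $(\psi_k)_{k\geq0}$ be Littlewood--Paley kernels on $\R^m$, and put $F_{k,\theta}=(\pi^m_{\theta\sharp}\mu)*\psi_k$. It suffices to show, for some $\eta>0$ and all large $k$, that
\begin{equation}\label{decay}
\int_I\|F_{k,\theta}\|_1\,d\lambda(\theta)\lesssim\delta^\eta,\qquad\delta=2^{-k}.
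\end{equation}
Indeed, $\|F_{k,\theta}\|_1\lesssim1$ and $\|F_{k,\theta}\|_\infty\lesssim\delta^{-m}$ for all $k$. If $0<m(p-1)<\eta$, then \eqref{decay} shows that $\sum_kF_{k,\theta}$ converges absolutely in $L^p(\lambda\times\mathcal H^m)$, with norm $O(1)$. For each $\theta$, its distributional sum is $\pi^m_{\theta\sharp}\mu$.

For $\theta\in J$, the restriction of $\mu$ to $\mathcal B_J$ contributes $O(\mu(\mathcal B_J))$ to $\|F_{k,\theta}\|_1$. This is acceptable by Lemma~\ref{bad}. Let $\nu_J$ be the image of the remainder of $\mu$ under $\pi^n_{\theta_J}$. It is supported in a bounded ball of $\R^n$, and it gives mass $O(\delta^{\kappa-x})$ to every axis-parallel box with sides $\delta^{a_i}$.

For $|h|\leq\delta^x$, define $T_h:\R^n\to\R^m$ by
\[ (T_hc)_j=\sum_{i\geq j}c_i\frac{h^{i-j}}{(i-j)!}. \]
With $h=\theta-\theta_J$, Taylor's theorem gives
\[ \bigl|\pi^m_\theta(y)-T_h\pi^n_{\theta_J}(y)\bigr|\lesssim\delta^{(n-m+1)x}\leq\delta^2. \]
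So the remainder of $F_{k,\theta}$ differs from $(T_{h\sharp}\nu_J)*\psi_k$ by $O(\delta)$ in $L^1$. The latter function is negligible outside a bounded ball. By the Cauchy--Schwarz inequality and Plancherel's theorem, \eqref{decay} will follow from
\begin{equation}\label{L2}
\sum_J\int_J\int_{|\xi|\sim1/\delta}\bigl|\widehat{\nu_J}(T_{\theta-\theta_J}^*\xi)\bigr|^2\,d\xi\,d\lambda(\theta)\lesssim\delta^{\beta/(2m)}.
\end{equation}

Fix $J$. Choose a Schwartz function $\chi$ with $\chi\geq1$ on the bounded ball containing the supports of all the $\nu_J$, and with $\widehat\chi$ supported in the unit ball. Put $\nu=\chi^{-1}\nu_J$, so that $0\leq\nu\leq\nu_J$. Since $\widehat{\nu_J}=\widehat\chi*\widehat\nu$,
\begin{equation}\label{localconstancy}
\bigl|\widehat{\nu_J}(T_h^*\xi)\bigr|^2\lesssim\int_{|\zeta-T_h^*\xi|\leq1}|\widehat\nu(\zeta)|^2\,d\zeta.
\end{equation}
The adjoint is given by $(T_h^*\xi)_i=\sum_{j\leq\min\{i,m-1\}}\xi_jh^{i-j}/(i-j)!$. This has three consequences for the points $\zeta$ in \eqref{localconstancy}.

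First, $|\zeta_i|\lesssim\delta^{-a_i}$ for every $i$. The dual box has sides $\delta^{a_i}$ and volume $\delta^\kappa$. Convolving $\nu$ with a bump function of integral one adapted to this dual box, and applying Plancherel's theorem, gives
\begin{equation}\label{plank}
\int_{\{|\zeta_i|\lesssim\delta^{-a_i}\text{ for all }i\}}|\widehat\nu(\zeta)|^2\,d\zeta\lesssim\delta^{-\kappa}\,\delta^{\kappa-x}\,\nu(\R^n)\lesssim\delta^{-x}.
\end{equation}

Second, the first $m$ coordinates of $T_h^*\xi$ are a unipotent linear image of $\xi$. Hence $|(\zeta_0,\dots,\zeta_{m-1})|\sim1/\delta$, and for fixed $\zeta$ and $h$ the admissible $\xi$ form a set of measure $O(1)$.

Third, by the binomial theorem, the polynomial
\[ q_\zeta(h)=\sum_{i=0}^m\zeta_i\frac{(-h)^{m-i}}{(m-i)!} \]
vanishes at $h$ when $\zeta=T_h^*\xi$. So $|q_\zeta(h)|\lesssim1$ for the points $\zeta$ in \eqref{localconstancy}. This polynomial has degree at most $m$ and a coefficient of size $\gtrsim1/\delta$. Factorising it shows that $h$ lies within $O(\delta^{1/m})$ of one of its roots. For fixed $\zeta$, the admissible $\theta$ therefore have $\lambda$-measure $O(\delta^{\beta/m})$.

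By Fubini's theorem and \eqref{plank}, each $J$ contributes $O(\delta^{\beta/m-x})$ to \eqref{L2}. There are $O(\delta^{-x})$ intervals $J$, and $\beta/m-2x=\beta/(2m)$. This proves \eqref{L2}, and with it the theorem.
\end{proof}

\appendix
\section{The planar Furstenberg estimate}

Let $\Delta$ be a small dyadic number. A nonempty finite family $\mathcal P$ of dyadic $\Delta$-cubes is a \emph{$(\Delta,t,K)$-set} if every ball of radius $r\in[\Delta,1]$ meets at most $Kr^t\,\#\mathcal P$ of its members. A \emph{dyadic $\Delta$-tube} is the union of the lines $y_2=uy_1+c$, as $(u,c)$ ranges over a dyadic $\Delta$-square in $[-1,1)\times\R$. The range of $u$ is its \emph{slope interval}. The following result was used in Lemma~\ref{planar}.

\begin{theorem}[{Ren and Wang \cite[Theorem~4.1]{RW}}]\label{renwang}
Let $0<\sigma\leq1$, $0<t\leq2$ and $\zeta>0$. There exists $\tau>0$ such that the following holds for all sufficiently small $\Delta$. Let $\mathcal P$ be a $(\Delta,t,\Delta^{-\tau})$-set of dyadic squares in $[0,1)^2$. For each $S\in\mathcal P$, let $\mathcal T(S)$ be a family of between $M$ and $2M$ dyadic $\Delta$-tubes meeting $S$, whose slope intervals are distinct and form a $(\Delta,\sigma,\Delta^{-\tau})$-set. Then
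\[ \#\bigcup_{S\in\mathcal P}\mathcal T(S)\gtrsim\Delta^{\zeta-\min\{t,\,(\sigma+t)/2,\,1\}}M. \]
\end{theorem}

\end{document}
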